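\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{assmp}[lemma]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sa}{\mathsf a}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\cY}{\mathcal Y}
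\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Av}{Av}

\title{Hydrodynamics and non-equilibrium fluctuations of degree-preserving processes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study conservative lattice systems whose generator preserves polynomials of degree at most two. Franceschini, Gon\c calves, Hayashi and Sasada derived the heat equation for them in dimension one, assuming a family of product invariant measures and bounded initial second moments. We remove these three restrictions: in every dimension, the hydrodynamic limit holds as soon as it holds at time zero. We then prove the non-equilibrium central limit theorem, which they left open, under a local tightness condition on the jumps that all their examples satisfy. In dimension one it needs no further hypothesis on the initial state. In higher dimensions it holds under an explicit condition which, for deterministic initial states, is also necessary for the convergence of the variances. The proof uses no entropy, no duality and no moment of order higher than two. We also show that every non-degenerate product invariant measure is homogeneous and belongs to one of the six Morris families, with no integrability assumed.
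\end{abstract}

\section{Introduction}
The large-scale behavior of a conservative stochastic system is described first by a law of large numbers, the hydrodynamic limit, and then by a central limit theorem around it. When the state variables are unbounded, both statements require control of their large values. This is especially delicate when the mobility is quadratic, as in the Kipnis--Marchioro--Presutti (KMP) model. The invariant measures then have only exponential tails, and entropy bounds do not control squares.
\medskip

Franceschini, Gon\c calves, Hayashi and Sasada \cite{FGHS} introduced a class that contains many such models: the \emph{degree-preserving processes}, whose generator maps polynomials of degree one and two to polynomials of at most the same degree. Assuming an exponential family of homogeneous product invariant measures, they showed that the marginals belong to one of the six families of Morris \cite{Morris}. They also derived the heat equation on the one-dimensional torus, for profiles in $L^2$ and initial laws $\mu_N$ such that
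\begin{equation}\label{eq:old}
\sup_N E_{\mu_N}\Big[N^{-d}\sum_x\eta_x^2\Big]<\infty
\end{equation}
with $d=1$. Their earlier paper \cite{FGHS0} treated three of the models by attractiveness. Higher dimensions and the central limit theorem are left open in \cite{FGHS}.
\medskip

We obtain three results. First, the classification holds for an arbitrary product invariant measure. Second, the hydrodynamic limit holds in every dimension and for every sequence of initial laws associated to a finite signed measure. Neither \eqref{eq:old} nor an invariant measure is needed, and we bound the variance at the optimal order $N^{-d}$. Third, the fluctuations generated by the dynamics converge to the solution of
\begin{equation}\label{eq:spde}
\partial_t\cY=D\Delta\cY+\nabla\cdot\big(\sqrt{2DV(\rho)}\,\xi\big),\qquad \cY_0=0,
\end{equation}
where $\rho$ solves the heat equation, $V$ is a quadratic polynomial read from the generator, and $\xi$ is an $\R^d$-valued space-time white noise. The condition on the initial state is that the noise intensity, computed along the discrete heat flow, does not concentrate at time zero. It is automatic if $d=1$, and it follows from \eqref{eq:old} in every dimension.
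\medskip

Non-equilibrium fluctuations were obtained by Ravishankar \cite{Rav} for the symmetric exclusion process in any dimension, and by Chang and Yau \cite{CY} for one-dimensional Ginzburg--Landau models. Jara and Menezes \cite{JM}, and Landim and Sethuraman \cite{LS}, treat exclusion processes with nonlinear hydrodynamics in $d\le3$, starting close to a product measure in relative entropy. For unbounded variables, see \cite{AZ} on the inclusion process with long jumps and \cite{GHM} on a chain of stochastic oscillators. Heydecker \cite{Hey} studies large deviations of the KMP model in any dimension, and gets around the quadratic mobility by a truncation and a space-time $L^2$ bound. In our setting the drift is linear, so the whole difficulty lies in the law of large numbers for the quadratic variation. Computing its variance would require four-point functions. Under our assumptions these satisfy no closed equation and may be infinite.
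\medskip

We start from the random walk representation of the averaged two-point function in \cite{FGHS}. Without centering, it has no source term and yields a maximum principle. We combine it with an exact identity for the $H^{-1}$ norm. Obtaining space-time moment bounds from such norms is classical, see \cite{SU} and \cite[Chapter 5]{KL}. The main new step is a proof that the squares $\eta_x^2$ are uniformly integrable in space-time average. We discard their large values and show that what remains is still stationary in the limit, much as in the one-block estimate of \cite{GPV}. A Liouville theorem and convexity then show that the remaining second moment is at least $\rho^2+V(\rho)$. The $H^{-1}$ identity shows that the full second moment has exactly this integral, so the discarded part is zero.

\subsection*{Organization of the paper}
Section \ref{sec:results} contains the assumptions and the three theorems. Section \ref{sec:examples} compares the assumptions with those of \cite{FGHS} and gives examples and counterexamples. Section \ref{sec:moments} establishes the second-moment identities. The hydrodynamic limit is proved in Section \ref{sec:hydro}, the central limit theorem in Section \ref{sec:clt}, and the classification in Appendix \ref{sec:class}.

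\section{Models and results}\label{sec:results}
\subsection{General setting}
Let $d\ge1$ and $N\ge4$, let $\T_N^d=(\Z/N\Z)^d$ and $\T^d=(\R/\Z)^d$, and let $\mathscr X_N=S^{\T_N^d}$ for a Borel set $S\subset\R$. A bond is a pair $(x,y)$ with $y=x+e_j$ for some $1\le j\le d$. We write $\partial_{x,y}=\partial/\partial\eta_x-\partial/\partial\eta_y$, we denote shifts by $\tau_x$, and we let $\mathcal P_2$ be the space of polynomials in $\eta$ of degree at most two. Fix constants
\[
D>0,\qquad \sa>0,\qquad v_2>-1,\qquad v_1,v_0\in\R,
\]
and set $V(\rho)=v_2\rho^2+v_1\rho+v_0$, $\beta=\sa(1+v_2)$ and
\[
Q(p,q)=\beta(p-q)^2-\sa\big(V(p)+V(q)\big),\qquad \Gamma(p,q)=D(p-q)^2-Q(p,q).
\]
For each $N$ we are given a c\`adl\`ag Markov process $(\eta(t))_{t\ge0}$ on $\mathscr X_N$, already in the diffusive time scale. Its law is $\PP_\eta$ or $\PP_{\mu_N}$, according to the initial condition.

\begin{assmp}[Degree preservation]\label{ass:1}
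For every starting point and every $f\in\mathcal P_2$,
\begin{equation}\label{eq:dynkin}
f(\eta(t))-f(\eta(0))-\int_0^tN^2Lf(\eta(s))\,ds
\end{equation}
is a martingale, where $L$ is the sum over all bonds of
\begin{equation}\label{eq:L2}
L_{x,y}f=D(\eta_y-\eta_x)\,\partial_{x,y}f+\tfrac12\Gamma(\eta_x,\eta_y)\,\partial_{x,y}^2f .
\end{equation}
\end{assmp}

Formula \eqref{eq:L2} concerns only $\mathcal P_2$, so the process need not be a diffusion. It says that the bond conserves $\eta_x+\eta_y$, that $L_{x,y}\eta_x=D(\eta_y-\eta_x)$, and that $L_{x,y}(\eta_x\eta_y)=Q(\eta_x,\eta_y)$. The hypotheses of \cite{FGHS} imply it, see Lemma \ref{lem:compare}. The next assumption is used only for the central limit theorem.

\begin{assmp}[Bond dynamics]\label{ass:2}
There are a measurable function $\mathsf s\ge0$ on $S^2$ and a kernel $J(p,q;d\alpha)$ carried by $\{\alpha\neq0: p+\alpha,\,q-\alpha\in S\}$, both independent of $N$, with the following properties.
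\begin{enumerate}
\item[\textnormal{(J1)}] We have $\mathsf s+\int\alpha^2J(\cdot\,;d\alpha)=\Gamma$ on $S^2$. For $f\in C_c^\infty(\R^{\T_N^d})$, the process \eqref{eq:dynkin} is a martingale, with
\begin{align*}
L_{x,y}f(\eta)={}&D(\eta_y-\eta_x)\,\partial_{x,y}f(\eta)+\tfrac12\mathsf s(\eta_x,\eta_y)\,\partial_{x,y}^2f(\eta)\\
&+\int\big[f(\eta+\alpha\delta_x-\alpha\delta_y)-f(\eta)-\alpha\,\partial_{x,y}f(\eta)\big]J(\eta_x,\eta_y;d\alpha).
\end{align*}
\item[\textnormal{(J2)}] As $h\to\infty$, the function $\Gamma^h(p,q)=\int_{|\alpha|>h}\alpha^2J(p,q;d\alpha)$ tends to zero uniformly on bounded subsets of $S^2$.
\end{enumerate}
\end{assmp}

Thus an amount $\alpha$ crosses a bond at rate $N^2J(\eta_x,\eta_y;d\alpha)$. The two formulas for $L_{x,y}$ agree on $\mathcal P_2$.

\subsection{Classification of invariant measures}
The following theorem removes the homogeneity and the exponential family from the hypotheses of the classification in \cite[Theorem 2.5]{FGHS}.

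\begin{thm}\label{thm:class}
Suppose Assumption \ref{ass:1} holds. Let $\nu$ be a product probability measure on $\mathscr X_N$ which is invariant, for one value of $N$. Then all marginals of $\nu$ coincide, and their Laplace transform is finite near the origin. Unless it is a Dirac mass, the marginal generates a natural exponential family with variance function $V$. It is therefore an affine image of a normal, Poisson, gamma, binomial, negative binomial or generalized hyperbolic secant (GHS) distribution.
\end{thm}

\subsection{Hydrodynamics}
For $\eta\in\R^{\T_N^d}$ let $\pi^N(\eta)=N^{-d}\sum_x\eta_x\delta_{x/N}$, and put $\pi_t^N=\pi^N(\eta(t))$. The Fourier coefficients of $\pi^N(\eta)$ are
\[
\hat\eta(k)=N^{-d}\sum_x\eta_xe^{-2\pi\ii k\cdot x/N},\qquad k\in\Z^d .
\]
The norm of $H^{-r}=H^{-r}(\T^d)$ is given by $\|\pi\|_{-r}^2=\sum_k(1+|k|^2)^{-r}|\hat\pi(k)|^2$. Let $B_N$ be the set of nonzero points of $\Z^d\cap(-N/2,N/2]^d$, and let
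\[
\lambda_{k,j}=4N^2\sin^2(\pi k_j/N),\qquad \lambda_k=\sum_j\lambda_{k,j}.
\]
Then $\lambda_k\le\min\{4\pi^2|k|^2,4dN^2\}$ for all $k$, and $\lambda_k\ge16|k|^2$ on $B_N$. With $\Av f=N^{-d}\sum_x\tau_xf$, define
\[
m=\Av\eta_0,\qquad \cE=\Av\eta_0^2,\qquad \cV=\cE-m^2=\sum_{k\in B_N}|\hat\eta(k)|^2,\qquad \cH=\sum_{k\in B_N}\frac{|\hat\eta(k)|^2}{\lambda_k}.
\]

\begin{defin}
Probability measures $\mu_N$ on $\mathscr X_N$ are associated to a finite signed measure $\rho_0$ on $\T^d$ if $\langle\pi^N,G\rangle\to\langle\rho_0,G\rangle$ in $\mu_N$-probability for every $G\in C(\T^d)$.
\end{defin}

Let $P_t=e^{tD\Delta}$, so that $\rho_t=P_t\rho_0$ solves $\partial_t\rho=D\Delta\rho$. For $t>0$ we identify $\rho_t$ with its smooth density. Throughout the paper we fix $T>0$ and $r>1+d/2$.

\begin{thm}\label{thm:hydro}
Suppose Assumption \ref{ass:1} holds.
\begin{enumerate}
\item[\textnormal{(i)}] If $\{\mu_N\}$ is associated to a finite signed measure $\rho_0$, then
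\[
\sup_{0\le t\le T}\|\pi^N_t-\rho_t\|_{-r}\longrightarrow0\quad\text{in $\PP_{\mu_N}$-probability.}
\]
For every $t>0$, the laws of $\eta(t)$ are associated to $\rho_t$, and the random variables $\cE(\eta(t))$ form a tight sequence.
\item[\textnormal{(ii)}] There is a constant $C$ such that, for all $N$ and all $\eta\in\mathscr X_N$,
\[
\E_\eta\Big[\sup_{0\le t\le T}\|\pi^N_t-\E_\eta\pi^N_t\|_{-r}^2\Big]\le CN^{-d}\big(1+m(\eta)^2+\cH(\eta)\big).
\]
\end{enumerate}
\end{thm}

Part (i) contains \cite[Theorem 2.9]{FGHS}. Its only hypothesis on $\mu_N$ is the law of large numbers at time zero.

\subsection{Fluctuations}
Let $P_t^N$ be the discrete heat semigroup on $\R^{\T_N^d}$, which multiplies $\hat\eta(k)$ by $e^{-D\lambda_kt}$. Then $\E_\eta[\eta(t)]=P^N_t\eta$, and we define
\[
\cY^N_t=N^{d/2}\,\pi^N\big(\eta(t)-P_t^N\eta(0)\big).
\]
Suppose that $V(\rho)$ is non-negative and integrable on $(0,T)\times\T^d$. The solution $\cY$ of \eqref{eq:spde} is then the continuous centered Gaussian process in $H^{-r}$ with covariance
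\[
\E[\cY_t(G)\cY_{t'}(H)]=2D\int_0^{t\wedge t'}\!\!\int_{\T^d}V(\rho_s)\,\nabla P_{t-s}G\cdot\nabla P_{t'-s}H\,du\,ds .
\]
The noise intensity, and its integral along the discrete heat flow, are the polynomials
\[
\cG_j=\Av\Gamma(\eta_0,\eta_{e_j}),\qquad \cG=\frac1d\sum_{j=1}^d\cG_j,\qquad \Theta_\eps(\eta)=\int_0^\eps\cG(P^N_t\eta)\,dt .
\]
Our condition on the initial state is
\begin{equation}\label{eq:U}\tag{U}
\lim_{\eps\downarrow0}\limsup_{N\to\infty}\mu_N\big(|\Theta_\eps|>\delta\big)=0\qquad\text{for every }\delta>0 .
\end{equation}

\begin{thm}\label{thm:clt}
Suppose Assumptions \ref{ass:1} and \ref{ass:2} hold, and let $\{\mu_N\}$ be associated to a finite signed measure $\rho_0$. Then $V(\rho_t)\ge0$ for $t>0$, and the following statements hold.
\begin{enumerate}
\item[\textnormal{(i)}] Under \eqref{eq:U}, the function $V(\rho)$ is integrable on $(0,T)\times\T^d$, and $\cY^N$ converges in law to $\cY$ in $D([0,T],H^{-r})$. In fact the conditional law of $\cY^N$ given $\eta(0)$ converges in probability to the law of $\cY$.
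\item[\textnormal{(ii)}] Condition \eqref{eq:U} always holds if $d=1$. In any dimension it holds if $\cE$ is tight under $\mu_N$, and in particular under \eqref{eq:old}.
\item[\textnormal{(iii)}] Let the $\mu_N$ be Dirac masses. Then \eqref{eq:U} holds if and only if $V(\rho)$ is integrable and $\E_{\mu_N}[\cY^N_t(G)^2]\to\E[\cY_t(G)^2]$ for all $t\le T$ and $G\in C^\infty(\T^d)$.
\end{enumerate}
\end{thm}

In particular, the order $N^{-d}$ in Theorem \ref{thm:hydro}(ii) is optimal when $V(\rho)\not\equiv0$. The necessity in (iii) concerns the variances. We do not claim that convergence in law alone implies \eqref{eq:U}.

\begin{remark}
Part (i) also covers a deterministic centering. Suppose in addition that $N^{d/2}\pi^N(\eta(0)-\zeta^N)$ converges in law in $H^{-r}$ to some $\mathcal Z$, for deterministic $\zeta^N$. Then $N^{d/2}\pi^N(\eta(t)-P_t^N\zeta^N)$ converges to $P_t\mathcal Z+\cY_t$, with $\mathcal Z$ and $\cY$ independent. Indeed, the multipliers $e^{-D\lambda_kt}$ are contractions of $H^{-r}$ converging strongly to $P_t$, uniformly in $t\le T$, and independence follows from the convergence of the conditional laws.
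\end{remark}

\begin{remark}
By Theorem \ref{thm:hydro}(i) and Theorem \ref{thm:clt}(ii), the laws of $\eta(t_0)$ satisfy \eqref{eq:U} for every $t_0>0$. The fluctuations created after a positive time are therefore asymptotically Gaussian for every associated sequence, in every dimension.
\end{remark}

\section{Examples and counterexamples}\label{sec:examples}
\subsection{Models with product invariant measures}
As in \cite{FGHS}, we take $S$ here to be the support of the marginals.

\begin{lemma}\label{lem:compare}
The processes satisfying Assumptions 2.1 and 2.2 of \cite{FGHS} satisfy our Assumption \ref{ass:1}.
\end{lemma}
\begin{proof}
Lemma 2.4, Theorem 2.5 and Lemma 4.4 of \cite{FGHS} give \eqref{eq:L2} with $D>0$, $\sa\ne0$ and $v_2>-1$, where $V$ is the variance function of the invariant measures $\nu_\rho$. It remains to show that $\sa>0$.

Let $F=\sum_x\eta_x^2$. By stationarity, $\E_{\nu_\rho}[F(\eta(0))F(\eta(t))]\le E_{\nu_\rho}[F^2]$, so $E_{\nu_\rho}[F\,LF]\le0$. Moreover $LF=-2\sum_{(x,y)}Q(\eta_x,\eta_y)$, and
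\[
Q(p,q)=\sa\big(g(p)+g(q)\big)-2\beta(p-\rho)(q-\rho),\qquad g(p)=(p-\rho)^2-V'(\rho)(p-\rho)-V(\rho).
\]
The third cumulant of the marginal is $V(\rho)V'(\rho)$, so $g$ is orthogonal to affine functions. Hence $E_{\nu_\rho}[F\,Q(\eta_x,\eta_y)]=2\sa E_{\nu_\rho}[g(\eta_0)^2]$. A law supported on two points has $v_2=-1$, so $E_{\nu_\rho}[g(\eta_0)^2]>0$. Thus $\sa\ge0$.
\end{proof}

The generators listed in \cite[Table 1]{FGHS} have the form (J1), and the same bond operators can be used in any dimension. Condition (J2) is trivial for diffusions. It is also trivial if $S\subset[0,\infty)$, because then $|\alpha|\le p+q$. The two remaining examples are the normal and GHS redistribution models. There $J$ has a density proportional to $w(p+\alpha)w(q-\alpha)/(w*w)(p+q)$, where $w$ is a bounded, continuous, positive density with finite variance, and (J2) follows. As in \cite{FGHS}, the simple exclusion process, for which $v_2=-1$, is outside the assumptions.

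\subsection{General splitting rules}
Let $S=[0,\infty)$. At rate one, replace the values $(p,q)$ on a bond by $(B(p+q),(1-B)(p+q))$, where $B\in[0,1]$ has any law that is symmetric about $1/2$ and not carried by $\{0,1\}$. Both assumptions hold, with
\[
D=\tfrac12,\qquad \sa=E[B(1-B)],\qquad V(\rho)=\Big(\frac1{2\sa}-2\Big)\rho^2 .
\]
Our theorems apply without any knowledge of the invariant measures. A uniform $B$ gives the KMP model.

\subsection{The hypotheses of the central limit theorem}
Condition \eqref{eq:U} can fail in every dimension $d\ge2$, even for a constant profile. For the KMP model, $\Gamma(p,q)=(p^2-pq+q^2)/3\ge(p^2+q^2)/6$. The configurations $\eta^N=1+N^d(\log N)^{-1/4}\delta_0$ are associated to $\rho_0\equiv1$, but for every $\eps>0$,
\[
\Theta_\eps(\eta^N)\ge c\,(\log N)^{-1/2}\sum_{k\in B_N}\min\{\eps,\lambda_k^{-1}\}\longrightarrow\infty .
\]

Condition (J2) cannot be dropped either. Take $S=\R$, $D=\sa=1/2$ and $V\equiv1$, so that $\Gamma\equiv1$ and \eqref{eq:U} holds. Let $\mathsf s=0$ and $J=(2\ell^2)^{-1}(\delta_\ell+\delta_{-\ell})$, where $\ell(1/n,1/n)=n^{d+2}$ for $n\in\mathbb N$ and $\ell(p,q)=1$ otherwise. Started from $\eta\equiv1/N$, the process does not move before time $T$ with probability tending to one. Hence $\cY^N\to0$, although $V\equiv1$.

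\section{Random walk representation and second-moment identities}\label{sec:moments}
From now on Assumption \ref{ass:1} is in force. Constants $c,C>0$ do not depend on $N$ and may change from line to line.

\subsection{Dynkin's martingales}
Stopping \eqref{eq:dynkin} for $f=1+\cE$ and applying Gronwall's inequality shows that $\E_\eta[\cE(\eta(t))]$ is locally bounded in $t$. We may therefore take expectations term by term in \eqref{eq:dynkin}. For $G:\T^d\to\R$, let $M^N(G)$ be the martingale \eqref{eq:dynkin} for $f=N^{d/2}\langle\pi^N,G\rangle$. Since $f^2\in\mathcal P_2$, it is square integrable, and its bracket is the time integral of $N^2(Lf^2-2fLf)$. By \eqref{eq:L2} and polarization,
\begin{equation}\label{eq:bracket}
\langle M^N(G),M^N(H)\rangle_t=\int_0^tN^{-d}\sum_{x,j}\nabla^N_jG(\tfrac xN)\,\nabla^N_jH(\tfrac xN)\,\Gamma\big(\eta_x(s),\eta_{x+e_j}(s)\big)\,ds,
\end{equation}
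where $\nabla_j^NG(u)=N(G(u+e_j/N)-G(u))$. Taking $G=H=1$ shows that $m$ is conserved.

Let $M^{N,k}$ be the complex martingale corresponding to $G(u)=e^{-2\pi\ii k\cdot u}$. For an interval $I$, define $\cY^{N,I}$ by
\begin{equation}\label{eq:duhamel}
\hat\cY^{N,I}_t(k)=\int_0^t\one_I(s)\,e^{-D\lambda_k(t-s)}\,dM^{N,k}_s .
\end{equation}
Since $N^2L\hat\eta(k)=-D\lambda_k\hat\eta(k)$, we have $\cY^N=\cY^{N,[0,\infty)}$, and
\begin{equation}\label{eq:mode}
\E_\eta|\hat\cY^N_t(k)|^2=\int_0^te^{-2D\lambda_k(t-s)}\sum_j\lambda_{k,j}\,\E_\eta[\cG_j(\eta(s))]\,ds .
\end{equation}
For a martingale $M$ started at zero and $\mu\ge0$,
\begin{equation}\label{eq:parts}
\int_0^te^{-\mu(t-s)}dM_s=M_t-\mu\int_0^te^{-\mu(t-s)}M_s\,ds ,
\end{equation}
and the modulus of this expression is at most $2\sup_{s\le t}|M_s|$. Doob's inequality gives, for $I\subset[0,T]$,
\begin{equation}\label{eq:doob}
\E_\eta\Big[\sup_{t\le T}|\hat\cY^{N,I}_t(k)|^2\Big]\le C|k|^2\int_I\sum_j\E_\eta|\cG_j(\eta(s))|\,ds .
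\end{equation}
We will use this together with $\sum_k|k|^2(1+|k|^2)^{-r}<\infty$ and $|\cG_j|\le C(1+\cE)$.

\subsection{The two-point function}
Set
\[
U_z=\eta_0\eta_z\quad(z\neq0),\qquad U_0=\frac{\eta_0^2-v_1\eta_0-v_0}{1+v_2}.
\]
Let $\mathscr L$ be the generator of the nearest-neighbor random walk, on $\T_N^d$ or on $\Z^d$, with the following rates. It jumps from $0$ to each neighbor at rate $2\sa$, from each neighbor of $0$ to $0$ at rate $2\beta$, and along every other oriented edge at rate $2D$. We write $f\simeq g$ if $f-g$ is a finite sum of terms $\tau_xh-h$ with $h\in\mathcal P_2$. The next lemma is an uncentered, $d$-dimensional form of \cite[Lemma 4.8]{FGHS}.

\begin{lemma}\label{lem:walk}
For every $z$ we have $LU_z\simeq(\mathscr LU_\cdot)(z)$.
\end{lemma}
\begin{proof}
If $z$ is neither $0$ nor a neighbor of $0$, then
\[
LU_z=\eta_zL\eta_0+\eta_0L\eta_z\simeq2D\sum_{z'\sim z}(U_{z'}-U_z).
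\]
If $z\sim0$, the bonds other than the one joining $0$ and $z$ give the same sum restricted to $z'\ne0$. That bond gives $Q(\eta_0,\eta_z)\simeq2\beta(U_0-U_z)$. Finally,
\[
L\eta_0^2=\sum_{z\sim0}\big[D(\eta_z^2-\eta_0^2)-Q(\eta_0,\eta_z)\big]\simeq2\beta\sum_{z\sim0}(U_z-U_0),
\]
while $L\eta_0\simeq0$ and $\beta/(1+v_2)=\sa$.
\end{proof}

\subsection{Main estimates}
Put $\theta=1-N^{-d}$ and $\kappa=(D-\beta)/(2d\beta)$, and define
\[
\cK=\cH+\theta\kappa N^{-2}\cV,\qquad \cF=v_2\cH+(1+v_2)\kappa N^{-2}\cV .
\]

\begin{lemma}\label{lem:identities}
For $0\le s\le t$ and $\eta\in\mathscr X_N$,
\begin{align}
(1+v_2N^{-d})\int_s^t\E_\eta[\cV(\eta(t'))]\,dt'&=\theta V(m)(t-s)+\frac{1+v_2}{2D}\,\E_\eta\big[\cK(\eta(s))-\cK(\eta(t))\big],\label{eq:energy}\\
(1+v_2N^{-d})\int_0^t\E_\eta[\cG(\eta(t'))]\,dt'&=\frac D\sa\,\Theta_t(\eta)+\cF(P^N_t\eta)-\E_\eta[\cF(\eta(t))].\label{eq:layer}
\end{align}
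\end{lemma}
\begin{proof}
Let $\mathcal D$ and $\mathcal Q$ be the averages over all bonds of $(\eta_x-\eta_y)^2$ and of $Q(\eta_x,\eta_y)$. Since $\Av V(\eta_0)=V(m)+v_2\cV$,
\begin{equation}\label{eq:QG}
\mathcal Q=\beta\mathcal D-2\sa\big(V(m)+v_2\cV\big),\qquad \cG=D\mathcal D-\mathcal Q,\qquad L\cV=-2d\,\mathcal Q .
\end{equation}
Eliminating $\mathcal D$ and $\mathcal Q$ gives
\begin{equation}\label{eq:I1}
\kappa L\cV=\frac{2D}{1+v_2}\big(V(m)+v_2\cV\big)-\cG .
\end{equation}
Next, $N^2L|\hat\eta(k)|^2=-2D\lambda_k|\hat\eta(k)|^2+N^{-d}\sum_j\lambda_{k,j}\cG_j$. By symmetry in the coordinates, $\sum_{k\in B_N}\lambda_{k,j}/\lambda_k=(N^d-1)/d$. Therefore
\begin{equation}\label{eq:I2}
N^2L\cH=-2D\cV+\theta\cG .
\end{equation}
From \eqref{eq:I1} and \eqref{eq:I2},
\[
N^2L\cK=\frac{2D}{1+v_2}\big[\theta V(m)-(1+v_2N^{-d})\cV\big],\qquad N^2L\cF=2DV(m)-(1+v_2N^{-d})\cG .
\]
The first formula gives \eqref{eq:energy}. Along the flow $P_t^N\eta$, the time derivatives of $\cH$ and $N^{-2}\cV$ are $-2D\cV$ and $-2dD\mathcal D$. With \eqref{eq:QG}, this yields
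\[
\frac d{dt}\cF(P_t^N\eta)=2DV(m)-\frac D\sa\,\cG(P_t^N\eta).
\]
Integrating this identity and the formula for $N^2L\cF$, and subtracting, we obtain \eqref{eq:layer}.
\end{proof}

\begin{lemma}\label{lem:bounds}
Let $e(t)=1+\E_\eta[\cE(\eta(t))]$. For $0\le s\le t$, and with $C$ independent of $\eta,s,t$,
\begin{align}
e(t)&\le Ce(s),\label{eq:max}\\
\int_s^te(t')\,dt'&\le C\big((1+t)(1+m^2)+\E_\eta[\cH(\eta(s))]\big).\label{eq:int}
\end{align}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:walk}, the function $\phi(t,z)=\E_\eta[\Av U_z(\eta(t))]$ solves $\partial_t\phi=N^2\mathscr L\phi$. Since $\mathscr L$ is a Markov generator,
\[
|\phi(t,0)|\le\max_z|\phi(s,z)|\le Ce(s).
\]
Now $e(t)=1+(1+v_2)\phi(t,0)+v_1m+v_0$ and $|m|\le e(s)$, which proves \eqref{eq:max}.

We have $N^{-2}\cV\le4d\cH$, hence $\cK\le C\cH$. Using \eqref{eq:max} as well,
\[
-\E_\eta[\cK(\eta(t))]\le CN^{-2}e(s)\le C\big(1+m^2+\E_\eta[\cH(\eta(s))]\big).
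\]
Inserting these bounds in \eqref{eq:energy}, where $1+v_2N^{-d}\ge3/4$, gives \eqref{eq:int}.
\end{proof}

\section{Proof of Theorem \ref{thm:hydro}}\label{sec:hydro}
Part (ii) follows by summing \eqref{eq:doob} over $k$, with $I=[0,T]$, and applying \eqref{eq:int}. We turn to part (i).

\subsection{Reduction to deterministic initial states}
For signed variables, association is not obviously a bound on any norm of $\pi^N$. We obtain one from a Baire argument and a randomization of the test function, a combination familiar from Stein's maximal principle \cite{Stein}.

\begin{lemma}\label{lem:baire}
If $\{\mu_N\}$ is associated to $\rho_0$, then $\|\pi^N-\rho_0\|_{-\sigma}\to0$ in $\mu_N$-probability for every $\sigma>d/2$.
\end{lemma}
\begin{proof}
Fix $\delta>0$. The sets
\[
\big\{G\in C(\T^d):\ \mu_N(|\langle\pi^N,G\rangle|>n)\le\delta\text{ for all }N\big\},\qquad n\in\mathbb N,
\]
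are closed by Fatou's lemma, and they cover $C(\T^d)$. One of them contains a ball. Taking differences of elements of this ball, we find $R$ such that
\begin{equation}\label{eq:baire}
\mu_N\big(|\langle\pi^N,G\rangle|>R\|G\|_\infty\big)\le2\delta\qquad\text{for all }N\text{ and }G .
\end{equation}
Let $G$ now be a centered Gaussian field with covariance $\sum_k(1+|k|^2)^{-\sigma}e^{2\pi\ii k\cdot(u-u')}$. This covariance is H\"older continuous, so $G$ has a continuous version. Choose $A$ with $P(\|G\|_\infty>A)\le1/10$. For fixed $\eta$, the variable $\langle\pi^N,G\rangle$ is centered Gaussian with variance $\|\pi^N\|_{-\sigma}^2$. So with probability at least $1/5$ we have both $\|G\|_\infty\le A$ and $|\langle\pi^N,G\rangle|\ge\|\pi^N\|_{-\sigma}$. Fubini's theorem and \eqref{eq:baire} give $\mu_N(\|\pi^N\|_{-\sigma}>AR)\le10\delta$.

Thus $\|\pi^N\|_{-\sigma}$ is tight for every $\sigma>d/2$. Each Fourier coefficient converges in probability, and tightness for an index in $(d/2,\sigma)$ controls the high modes.
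\end{proof}

Call a sequence $\eta^N\in\mathscr X_N$ \emph{admissible} if $\|\pi^N(\eta^N)-\rho_0\|_{-(d+1)/2}\to0$. By Lemma \ref{lem:baire} there are $\delta_N\to0$ such that the sets
\[
\Omega_N=\{\eta:\|\pi^N(\eta)-\rho_0\|_{-(d+1)/2}\le\delta_N\}
\]
satisfy $\mu_N(\Omega_N)\to1$. Every sequence $\eta^N\in\Omega_N$ is admissible. Hence a quantity that tends to zero, or stays bounded, along all admissible sequences does so uniformly on $\Omega_N$. When an admissible sequence is fixed, we write $\E=\E_{\eta^N}$.

\subsection{Convergence and regularization}
Set $\cH(\rho_t)=\sum_{k\ne0}|\hat\rho_t(k)|^2/(4\pi^2|k|^2)$.

\begin{prop}\label{prop:det}
Along an admissible sequence,
\begin{equation}\label{eq:lln}
\E\Big[\sup_{t\le T}\|\pi_t^N-\rho_t\|_{-r}^2\Big]\to0 .
\end{equation}
Moreover, for every $\eps>0$,
\begin{gather}
\sup_N\sup_{t\ge\eps}\E[\cE(\eta(t))]<\infty,\label{eq:reg}\\
\lim_N\E[\cH(\eta(\eps))]=\lim_N\cH(P^N_\eps\eta^N)=\cH(\rho_\eps).\label{eq:Hconv}
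\end{gather}
\end{prop}
\begin{proof}
Admissibility gives $|m|\le C$, $\cH(\eta^N)\le CN^{d-1}$ and $\cE(\eta^N)\le CN^{d+1}$. In particular, the right-hand side in Theorem \ref{thm:hydro}(ii) is $O(1/N)$. Also, $\sup_{t\le T}\|\E\pi^N_t-\rho_t\|_{-r}$ is at most
\[
\|\pi^N(\eta^N)-\rho_0\|_{-r}+\Big(\sum_k\frac{|\hat\rho_0(k)|^2}{(1+|k|^2)^r}\sup_{t\le T}\big|e^{-D\lambda_kt}-e^{-4\pi^2D|k|^2t}\big|^2\Big)^{1/2},
\]
which tends to zero by dominated convergence. This proves \eqref{eq:lln}.

Let $h_N(t)=N^{-d}\sum_{k\in B_N}e^{-2D\lambda_kt}$. This function is decreasing. Since $\lambda_k\ge16|k|^2$, it satisfies $h_N(t)\le C_tN^{-d}$ for $t>0$, and $\int_0^\infty h_N\le C/N$. By \eqref{eq:mode} and symmetry in the coordinates,
\[
\E[\cH(\eta(2t))]=\cH(P^N_{2t}\eta^N)+\int_0^{2t}h_N(2t-s)\,\E[\cG(\eta(s))]\,ds .
\]
The first term is at most $C_t$ by admissibility. By \eqref{eq:int}, the integral over $[0,t]$ is at most $C_tN^{-d}N^{d-1}$. By \eqref{eq:max}, the integral over $[t,2t]$ is at most $Ce(t)/N$. Applying Lemma \ref{lem:bounds} on $[2t,3t]$, we get
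\[
e(3t)\le\frac Ct\int_{2t}^{3t}e(s)\,ds\le C_t\Big(1+\frac{e(t)}N\Big)\qquad\text{for all }t>0 .
\]
Start from the bound $e(3^{-d-1}\eps)\le Ce(0)\le CN^{d+1}$ and iterate $d+1$ times. This gives $e(\eps)\le C_\eps$, and \eqref{eq:reg} follows from \eqref{eq:max}.

By \eqref{eq:reg} and Jensen's inequality, the modes $|k|>K$ contribute at most $C_\eps K^{-2}$ to each of $\E[\cH(\eta(\eps))]$ and $\cH(P_\eps^N\eta^N)$. Each fixed mode converges by \eqref{eq:lln}, in which $T$ is arbitrary. This proves \eqref{eq:Hconv}.
\end{proof}

The statements \eqref{eq:lln} and \eqref{eq:reg} hold uniformly on $\Omega_N$. They give the convergence in Theorem \ref{thm:hydro}(i) and the tightness of $\cE(\eta(t))$. Since $|\langle\pi^N,G\rangle|\le\|G\|_\infty\cE^{1/2}$, convergence at a time $t>0$ extends from smooth to continuous test functions. This completes the proof of Theorem \ref{thm:hydro}.

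\section{Proof of Theorem \ref{thm:clt}}\label{sec:clt}
We now add Assumption \ref{ass:2}, so that $\Gamma\ge0$ on $S^2$. A \emph{local quadratic} is a polynomial of degree at most two in finitely many of the variables $\eta_x$, $x\in\Z^d$. For large $N$ we regard it as an element of $\mathcal P_2$. We define a linear map $f\mapsto\tilde f(\rho)$ on local quadratics by
\[
1\mapsto1,\qquad \eta_x\mapsto\rho,\qquad \eta_x\eta_y\mapsto\rho^2+V(\rho)\one_{x=y}.
\]
It sends $Q(\eta_0,\eta_{e_j})$ to $0$ and $\Gamma(\eta_0,\eta_{e_j})$ to $2DV(\rho)$. The main step is the following replacement lemma.

\begin{prop}\label{prop:replace}
Fix an admissible sequence and an interval $I=[t_1,t_2]\subset(0,T]$. For every local quadratic $f$ and every smooth function $\varphi$ on $I\times\T^d$,
\begin{equation}\label{eq:replace}
\E\bigg|\int_I\Big\{N^{-d}\sum_x\varphi(t,\tfrac xN)\,\tau_xf(\eta(t))-\int_{\T^d}\varphi(t,u)\tilde f(\rho_t(u))\,du\Big\}dt\bigg|\to0 .
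\end{equation}
Moreover, for every sequence $\ell_N\to\infty$ and every $j$,
\begin{equation}\label{eq:lindeberg}
\E\int_IN^{-d}\sum_x\Gamma^{\ell_N}\big(\eta_x(t),\eta_{x+e_j}(t)\big)\,dt\to0 .
\end{equation}
\end{prop}

\subsection{A Liouville property and a truncation}
\begin{lemma}\label{lem:liouville}
A bounded function $\phi$ on $\Z^d$ with $\mathscr L\phi=0$ is constant.
\end{lemma}
\begin{proof}
The discrete Laplacian of $\phi$ vanishes outside $\{|z|\le1\}$. If $d\le2$, recurrence of the simple random walk and optional stopping show that $\phi$ attains its supremum on this finite set. If $d\ge3$, then $\phi$ is the sum of the Green potential of a finitely supported function and of a bounded harmonic function, which is constant. So $\phi$ has a limit at infinity, and it attains its supremum or its infimum. In both cases the strong maximum principle applies, because all nearest-neighbor rates of $\mathscr L$ are positive.
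\end{proof}

A cutoff depending on finitely many sites would interact with large values just outside its support. We use instead the weighted norm
\[
W(\eta)=1+\sum_{x\in\T_N^d}w_x\eta_x^2,\qquad w_x=\sum_{z\in x+N\Z^d}e^{-|z|}.
\]
It satisfies $\Av W\le C(1+\cE)$ and $e^{-|y|}W\le\tau_yW\le e^{|y|}W$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For a local quadratic $f$ and $R\ge1$, put $f_R=f\,\chi(W/R)$. This function belongs to $C_c^\infty(\R^{\T_N^d})$.

\begin{lemma}\label{lem:trunc}
With constants independent of $N$ and $R$, we have on $\mathscr X_N$
\begin{equation}\label{eq:trunc1}
|f_R|\le CR,\qquad |Lf_R|\le C\min\{W,R\},\qquad Lf_R^2-2f_RLf_R\le CRW .
\end{equation}
On the set $\{W\le R/4\}$, with $\eta$ extended periodically,
\begin{equation}\label{eq:trunc2}
|Lf-Lf_R|\le C\sum_{z\in\Z^d}\sum_je^{-|z|}\,\Gamma^{c\sqrt R}(\eta_z,\eta_{z+e_j}).
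\end{equation}
\end{lemma}
\begin{proof}
For a bond $(x,y)$ write $\partial=\partial_{x,y}$, $\omega=w_x+w_y$ and $\eta^\alpha=\eta+\alpha\delta_x-\alpha\delta_y$. The weights $w_x$, $w_y$ and $\omega$ are comparable. With sums running over bonds,
\begin{equation}\label{eq:omega}
\sum\omega\le C,\qquad \sum\omega\,\Gamma(\eta_x,\eta_y)\le CW,\qquad \big|\sqrt{W(\eta^\alpha)}-\sqrt{W(\eta)}\big|\le\sqrt\omega\,|\alpha| .
\end{equation}
Only the bonds that meet the support of $f$ have $\partial f\ne0$, and $\omega\ge c$ for these bonds. Hence, on the whole of $\R^{\T_N^d}$,
\begin{gather*}
|f|\le CW,\qquad|\partial f|\le C\omega\sqrt W,\qquad|\partial^2f|\le C\omega,\\
|\partial W|\le2\omega(|\eta_x|+|\eta_y|)\le C\sqrt{\omega W},\qquad \partial^2W=2\omega .
\end{gather*}
Since $f_R$ is supported in $\{W\le2R\}$, it follows that $|f_R|\le CR$ and
\[
|\partial f_R|\le C\omega\big(\sqrt W+|\eta_x|+|\eta_y|\big)\one_{W\le2R}\le C\sqrt{\omega R},\qquad|\partial^2f_R|\le C\omega .
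\]
By (J1), Taylor's formula and \eqref{eq:omega},
\[
|Lf_R|\le C\sum\omega\big(\sqrt W+|\eta_x|+|\eta_y|\big)|\eta_x-\eta_y|+C\sum\omega\,\Gamma(\eta_x,\eta_y)\le CW .
\]
In the same way, $Lf_R^2-2f_RLf_R\le\sum\|\partial f_R\|_\infty^2\Gamma(\eta_x,\eta_y)\le CRW$.

Suppose $W(\eta)\ge8R$. Then only jumps with $W(\eta^\alpha)\le2R$ contribute to $Lf_R(\eta)$. By \eqref{eq:omega} they satisfy $\omega\alpha^2\ge W(\eta)/4$, so their total rate is at most $4\sum\omega\,\Gamma(\eta_x,\eta_y)/W(\eta)\le C$. Thus $|Lf_R(\eta)|\le CR$, which completes the proof of \eqref{eq:trunc1}.

Suppose $W(\eta)\le R/4$. Then only jumps with $W(\eta^\alpha)>R$ contribute to $L(f-f_R)(\eta)$. They satisfy $\omega\alpha^2\ge R/4\ge W(\eta)$. Consequently $|\alpha|>c\sqrt R$ and $|f-f_R|(\eta^\alpha)\le CW(\eta^\alpha)\le C\omega\alpha^2$. Summing over bonds and expanding $w_x$ gives \eqref{eq:trunc2}.
\end{proof}

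\subsection{Proof of Proposition \ref{prop:replace}}
By a \emph{weight} we mean a sequence of random functions $\Phi_N$ taking values in a fixed finite set of smooth functions $I\times\T^d\to[0,1]$. It may depend on the whole trajectory. Fix a weight and a free ultrafilter $\mathcal U$ on $\mathbb N$. Limits along $\mathcal U$ serve only to avoid repeated extraction of subsequences.

Let $g$ be a measurable function on $\mathscr X_N$, possibly depending on $N$, with $|g|\le CW$. Let $F$ be a continuous function on $I\times\T^d$. We set
\[
\cA(g)=\lim_{\mathcal U}\E\int_IN^{-d}\sum_x\Phi_N(t,\tfrac xN)\,\tau_xg(\eta(t))\,dt,\qquad
\cJ(F)=\lim_{\mathcal U}\E\int_I\int_{\T^d}\Phi_NF\,du\,dt .
\]
By \eqref{eq:reg}, $\cA$ is a finite, positive, linear functional. It is shift invariant because the $\Phi_N$ are uniformly Lipschitz. Clearly $\cA(1)=\cJ(1)$, and $\cA(\eta_0)=\cJ(\rho)$ by \eqref{eq:lln}.

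\medskip\noindent\emph{Step 1: discarding large values.}
The function $A\mapsto\cA(W\one_{W\le A})$ is nondecreasing and bounded. So $\delta(A)=\sup_{A'>A}\cA(W\one_{A<W\le A'})$ tends to zero as $A\to\infty$. It follows that the limit
\[
\cB(g)=\lim_{A\to\infty}\cA(g\one_{W\le A})
\]
exists, and that
\begin{equation}\label{eq:Btail}
|\cB(g)-\cA(g\one_{W\le A})|\le C\delta(A)\qquad\text{whenever }|g|\le CW .
\end{equation}
Both $\cB$ and $\cA-\cB$ are positive linear functionals. If $|g|\le C\sqrt W$, then $|g|\one_{W>A}\le CW/\sqrt A$, so $\cB(g)=\cA(g)$. The sets $\{W\le A\}$ and $\{\tau_yW\le A\}$ differ only within $\{e^{-|y|}A<W\le e^{|y|}A\}$. Since $\delta(e^{-|y|}A)\to0$, the functional $\cB$ is shift invariant too.

\medskip\noindent\emph{Step 2: $\cB(Lf)=0$ for every local quadratic $f$.}
Let $X^x_t=\int_{t_1}^t\tau_xLf_R(\eta(s))\,ds$. Apply \eqref{eq:dynkin} to $\tau_xf_R$. By Doob's inequality, \eqref{eq:trunc1} and \eqref{eq:reg},
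\[
N^{-d}\sum_x\E\Big[\sup_{t\in I}|X_t^x|^2\Big]\le C\big(R^2N^{-4}+RN^{-2}\big).
\]
A pathwise integration by parts gives $|\int_I\Phi_N(t,x/N)\,dX_t^x|\le C\sup_I|X^x|$. Hence $\cA(Lf_R)=0$. As $Lf_R$ is bounded, also $\cB(Lf_R)=0$. Since $|Lf-Lf_R|\le CW$ uniformly in $R$, \eqref{eq:Btail} yields
\[
|\cB(Lf)|\le\cA\big(|Lf-Lf_R|\one_{W\le A}\big)+C\delta(A).
\]
Take $R\ge4A$ and use \eqref{eq:trunc2}. On $\{W\le A\}$ we have $\eta_z^2\le Ae^{|z|}$. So by (J2), for fixed $n$, the terms with $|z|\le n$ tend to zero uniformly on this set as $R\to\infty$. By \eqref{eq:reg}, the remaining terms contribute at most $C\sum_{|z|>n}e^{-|z|}$. Letting $R\to\infty$, then $n\to\infty$, and then $A\to\infty$ proves the claim.

\medskip\noindent\emph{Step 3: a lower bound on the second moment.}
The function $\phi(z)=\cB(U_z)$ on $\Z^d$ is bounded, because $|\cB(\eta_0\eta_z)|\le\cB(\eta_0^2)$. By Step 2 and Lemma \ref{lem:walk}, $\mathscr L\phi=0$. By Lemma \ref{lem:liouville}, $\phi$ is equal to a constant $b$. That is,
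\begin{equation}\label{eq:Bmoments}
\cB(\eta_x\eta_y)=b\quad(x\ne y),\qquad \cB(\eta_0^2)=(1+v_2)b+\cJ(v_1\rho+v_0).
\end{equation}
Let $\bar\eta_n$ be the average of $\eta$ over $n$ fixed distinct sites. By \eqref{eq:Bmoments}, $\cB(\bar\eta_n^2)\to b$ as $n\to\infty$. For every real number $\varrho$,
\[
\bar\eta_n^2\one_{W\le A}\ge2\varrho\,\bar\eta_n\one_{W\le A}-\varrho^2\ge2\varrho\,\bar\eta_n-\varrho^2-C_n|\varrho|\,W/\sqrt A .
\]
Apply this to the configuration $\tau_x\eta(t)$ with $\varrho=\rho_t(x/N)$, and integrate against $\Phi_N$. The function $\rho$ is smooth on $I\times\T^d$, so \eqref{eq:lln} applies to the test functions $\Phi_N\rho$. We get $\cA(\bar\eta_n^2\one_{W\le A})\ge\cJ(\rho^2)-C_n/\sqrt A$. Letting $A\to\infty$ and then $n\to\infty$ shows that $b\ge\cJ(\rho^2)$. Since $1+v_2>0$,
\begin{equation}\label{eq:lower}
\cA(\eta_0^2)\ge\cB(\eta_0^2)\ge\cJ\big(\rho^2+V(\rho)\big).
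\end{equation}

\medskip\noindent\emph{Step 4: equality in the lower bound.}
Let $\bar m=\langle\rho_0,1\rangle$. For the heat equation, $\cH(\rho_{t_1})-\cH(\rho_{t_2})=2D\int_I\int(\rho-\bar m)^2$. We pass to the limit in \eqref{eq:energy} by means of \eqref{eq:reg} and \eqref{eq:Hconv}, and obtain
\begin{align*}
\lim_N\int_I\E[\cE(\eta(t))]\,dt&=|I|\big(\bar m^2+V(\bar m)\big)+(1+v_2)\int_I\int_{\T^d}(\rho-\bar m)^2\,du\,dt\\
&=\int_I\int_{\T^d}\big(\rho^2+V(\rho)\big)\,du\,dt .
\end{align*}
Now $1-\Phi_N$ is also a weight, so it satisfies \eqref{eq:lower} too. By the last display, the sum of the two versions of \eqref{eq:lower} is an equality. Hence both inequalities in \eqref{eq:lower} are equalities. This means that $b=\cJ(\rho^2)$ and $(\cA-\cB)(\eta_0^2)=0$.

By positivity and shift invariance, $\cA(g)=\cB(g)$ whenever $|g|$ is bounded by a fixed local quadratic. Together with \eqref{eq:Bmoments}, this gives
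\begin{equation}\label{eq:AJ}
\cA(f)=\cJ(\tilde f(\rho))\qquad\text{for every local quadratic }f .
\end{equation}

\medskip\noindent\emph{Step 5: conclusion.}
By linearity we may assume $0\le\varphi\le1$. Let $\Xi_N$ be the random variable inside the absolute value in \eqref{eq:replace}. Applying \eqref{eq:AJ} to the weights $\varphi\one_{\Xi_N>0}$ and $\varphi\one_{\Xi_N<0}$ gives $\lim_{\mathcal U}\E|\Xi_N|=0$.

Next take $\Phi_N=1$ and $g=\Gamma^{\ell_N}(\eta_0,\eta_{e_j})$. Then $\cA(g)=\cB(g)$ by Step 4, and $\cA(g\one_{W\le A})=0$ for every $A$ by (J2). So $\cA(g)=0$. As $\mathcal U$ was arbitrary, \eqref{eq:replace} and \eqref{eq:lindeberg} follow. \qed

\subsection{The noise after a positive time}
Fix an admissible sequence and $\eps\in(0,T)$. Applying \eqref{eq:replace} to $f=\Gamma(\eta_0,\eta_{e_j})\ge0$ shows first that $V(\rho_t)\ge0$ for $t>0$. Consider the martingales $M_t^N(G)-M^N_{t\wedge\eps}(G)$ for finitely many smooth $G$. By \eqref{eq:bracket}, \eqref{eq:reg} and \eqref{eq:replace}, their brackets converge in $L^1$ to
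\[
2D\int_{t\wedge\eps}^t\int_{\T^d}V(\rho_s)\,\nabla G\cdot\nabla H\,du\,ds .
\]
A transfer of size $\alpha$ changes $M^N(G)$ by at most $CN^{-1-d/2}|\alpha|$. The expected sum of the squares of the jumps larger than a given $\delta>0$ therefore tends to zero, by \eqref{eq:lindeberg} with $\ell_N=c\delta N^{1+d/2}$.

We apply the martingale central limit theorem \cite[Theorem VIII.3.22]{JS}. It states that square-integrable martingales which start at zero, satisfy this Lindeberg condition, and have brackets converging in probability to a continuous deterministic function, converge in law to the Gaussian martingale with that bracket.

The right-hand side of \eqref{eq:parts} is continuous in $(\mu,M)$ for the uniform norm. Hence any finite set of Fourier modes of $\cY^{N,(\eps,T]}$ converges in law. By \eqref{eq:doob} and \eqref{eq:reg}, the remaining modes are uniformly small in $H^{-r}$. We conclude that
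\begin{equation}\label{eq:late}
\cY^{N,(\eps,T]}\Longrightarrow\cY^{(\eps,T]}\qquad\text{in }D([0,T],H^{-r}),
\end{equation}
where $\cY^{(\eps,T]}$ solves \eqref{eq:spde} with the noise switched off on $[0,\eps]$.

\subsection{The initial layer}
Along an admissible sequence, both $\cF(P^N_\eps\eta^N)$ and $\E[\cF(\eta(\eps))]$ converge to $v_2\cH(\rho_\eps)$, by Proposition \ref{prop:det}. So \eqref{eq:layer} becomes, for fixed $\eps$,
\begin{equation}\label{eq:layer2}
(1+v_2N^{-d})\int_0^\eps\E[\cG(\eta(t))]\,dt=\frac D\sa\,\Theta_\eps(\eta^N)+o(1).
\end{equation}
Since $\cG_j\ge0$ on $\mathscr X_N$, it follows from \eqref{eq:doob} that
\begin{equation}\label{eq:early}
\E\Big[\sup_{t\le T}\|\cY^{N,[0,\eps]}_t\|^2_{-r}\Big]\le C|\Theta_\eps(\eta^N)|+o(1),
\end{equation}
with $C$ independent of $\eps$ and of the sequence.

\begin{proof}[Proof of \textnormal{(i)}]
By \eqref{eq:U}, there are $\eps_0\in(0,T)$ and, for large $N$, configurations $\eta^N\in\Omega_N$ with $|\Theta_{\eps_0}(\eta^N)|\le1$. By \eqref{eq:replace} and \eqref{eq:layer2}, we have $2D\int_\eps^{\eps_0}\int V(\rho)\le D/\sa$ for all $\eps\in(0,\eps_0)$. Thus $V(\rho)$ is integrable. The argument for \eqref{eq:doob} then shows that $\cY$ is continuous in $H^{-r}$ and that
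\[
\E\Big[\sup_{t\le T}\|\cY_t-\cY_t^{(\eps,T]}\|_{-r}^2\Big]\le C\int_0^\eps\int_{\T^d}V(\rho)\,du\,dt .
\]
Let $\mathbf d_N(\eta)$ be the bounded Lipschitz distance between the law of $\cY^N$ under $\PP_\eta$ and the law of $\cY$. We use a Skorohod metric dominated by the uniform one. By \eqref{eq:late}, \eqref{eq:early} and the last display,
\[
\mathbf d_N(\eta)\le C|\Theta_\eps(\eta)|^{1/2}+C\Big(\int_0^\eps\int_{\T^d}V(\rho)\,du\,dt\Big)^{1/2}+o(1)
\]
along admissible sequences, and hence uniformly on $\Omega_N$. Let $N\to\infty$ and then $\eps\to0$. By \eqref{eq:U}, $\mathbf d_N\to0$ in $\mu_N$-probability.
\end{proof}

\begin{proof}[Proof of \textnormal{(ii)}]
For $0\le\sigma<1$, the bound $|\cG|\le C(1+m^2+\cV)$ gives
\begin{align*}
|\Theta_\eps(\eta)|&\le C\eps(1+m^2)+C\sum_{k\in B_N}\min\{\eps,\lambda_k^{-1}\}|\hat\eta(k)|^2\\
&\le C\eps(1+m^2)+C\eps^{1-\sigma}\sum_{k\in B_N}|k|^{-2\sigma}|\hat\eta(k)|^2 .
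\end{align*}
If $\cE$ is tight, take $\sigma=0$. If $d=1$, take $\sigma=3/4$ and use Lemma \ref{lem:baire}.
\end{proof}

\begin{proof}[Proof of \textnormal{(iii)}]
The initial configurations are admissible by Lemma \ref{lem:baire}. By \eqref{eq:layer2}, condition \eqref{eq:U} is equivalent to
\begin{equation}\label{eq:U2}
\lim_{\eps\downarrow0}\limsup_N\int_0^\eps\E[\cG(\eta(t))]\,dt=0 .
\end{equation}
Assume \eqref{eq:U2}. Then $V(\rho)$ is integrable by (i). For a trigonometric polynomial $G$, formulas \eqref{eq:bracket} and \eqref{eq:duhamel} give
\[
\E[\cY_t^N(G)^2]=\E\int_0^tN^{-d}\sum_{x,j}\big(\nabla^N_jP^N_{t-s}G(\tfrac xN)\big)^2\,\Gamma\big(\eta_x(s),\eta_{x+e_j}(s)\big)\,ds .
\]
This converges to $\E[\cY_t(G)^2]$, by \eqref{eq:U2} on $[0,\eps]$ and by \eqref{eq:replace} on $[\eps,t]$. By \eqref{eq:doob}, \eqref{eq:reg} and \eqref{eq:U2}, the sequence $\E\|\cY^N_t\|_{-r}^2$ is bounded. The convergence therefore extends to all smooth $G$.

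Conversely, \eqref{eq:mode} gives, for $\eps\le T$,
\[
\sum_j\E|\hat\cY^N_\eps(e_j)|^2=d\lambda_{e_1}\int_0^\eps e^{-2D\lambda_{e_1}(\eps-s)}\,\E[\cG(\eta(s))]\,ds\ge c\int_0^\eps\E[\cG(\eta(s))]\,ds .
\]
If the variances converge, the left-hand side has a limit which is at most $C\int_0^\eps\int V(\rho)$. If $V(\rho)$ is integrable, \eqref{eq:U2} follows.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:class}}\label{sec:class}
Put $n=N^d$, $\Sigma=\sum_x\eta_x$ and $Z=\sum_x\eta_x^2=n\cV+\Sigma^2/n$. In this appendix constants may depend on $N$.

\subsection{Finiteness of the variance}
By \eqref{eq:energy} and \eqref{eq:max}, for every $\eta$,
\[
\lim_{t\to\infty}\frac1t\int_0^t\E_\eta[\cV(\eta(s))]\,ds=\frac{n-1}{n+v_2}V(m).
\]
For a Borel set $B$ and $A<\infty$, invariance of $\nu$ and conservation of $\Sigma$ give
\[
E_\nu[\one_B(\Sigma)(\cV\wedge A)]=E_\nu\Big[\one_B(\Sigma)\,\frac1t\int_0^t\E_\eta[\cV(\eta(s))\wedge A]\,ds\Big].
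\]
Let $t\to\infty$, using the reverse Fatou lemma, and then let $A\to\infty$. We obtain $E_\nu[\cV\,|\,\Sigma]\le\frac{n-1}{n+v_2}V(\Sigma/n)$. So $E_\nu[Z\,|\,\Sigma]$ is bounded by a quadratic polynomial in $\Sigma$ with leading coefficient $(1+v_2)/(n+v_2)<1$. Hence $E_\nu[Z\,|\,\Sigma]\le\gamma\Sigma^2+C$ for some $\gamma\in(0,1)$. With $\psi=\min\{1,R^2/\Sigma^2\}$, it follows that
\begin{equation}\label{eq:regress}
E_\nu[(Z-\gamma\Sigma^2)\psi]\le C\qquad\text{for all }R>0 .
\end{equation}

Let $X_1\ge X_2$ be the two largest of the numbers $|\eta_x|$. Choose $\delta\in(0,1)$ such that $1-\gamma(1+n\delta)^2\ge\delta$. If $X_2\le\delta X_1$, then
\[
(Z-\gamma\Sigma^2)\psi\ge\delta X_1^2\psi\ge\delta n^{-2}(X_1\wedge R)^2.
\]
Otherwise $\Sigma^2\psi\le n^2(X_1\wedge R)^2\le n^2\delta^{-2}(X_2\wedge R)^2$. In both cases,
\[
(Z-\gamma\Sigma^2)\psi\ge c(X_1\wedge R)^2-C(X_2\wedge R)^2 .
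\]
By \eqref{eq:regress}, we get $E_\nu[(X_1\wedge R)^2]\le C+CE_\nu[(X_2\wedge R)^2]$.

Independence gives $\nu(X_2>s)\le n^2\nu(X_1>s)^2$. Integrating the tails, we find that for every $\eps>0$,
\[
E_\nu[(X_2\wedge R)^2]\le C_\eps+\eps E_\nu[(X_1\wedge R)^2]\qquad\text{for all }R .
\]
Taking $\eps$ small and letting $R\to\infty$ shows that $E_\nu[X_1^2]<\infty$.

\subsection{Identification of the marginals}
The rest is the characteristic function argument of Laha and Lukacs \cite{LL} for quadratic regression. Since $\Sigma$ is conserved and second moments are finite, invariance gives
\begin{equation}\label{eq:stat}
E_\nu[e^{\ii s\Sigma}Lf]=0\qquad\text{for }f\in\mathcal P_2\text{ and }s\in\R .
\end{equation}
Let $\phi_x$ be the characteristic function of $\eta_x$. On an interval around $0$ where no $\phi_x$ vanishes, put $y_x=-\ii\phi_x'/\phi_x$. With $f=\eta_x$, equation \eqref{eq:stat} says that $x\mapsto y_x(s)$ is harmonic on $\T_N^d$. So $y_x=y$ does not depend on $x$.

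Next, $E_\nu[\eta_x^2e^{\ii s\eta_x}]=(y^2-\ii y')\phi_x$. For every bond $(x,x')$ this gives
\[
E_\nu[e^{\ii s\Sigma}Q(\eta_x,\eta_{x'})]=-2\sa\big(\ii y'+V(y)\big)\prod_z\phi_z .
\]
Equation \eqref{eq:stat} with $f=Z$ therefore reads $y'=\ii V(y)$. Solutions of this equation extend holomorphically to a neighborhood of $0$. So all the $\phi_x$ coincide near $0$ with the same holomorphic function.

A characteristic function with this property belongs to a law whose Laplace transform is finite near the origin, and this law is determined by its moments \cite[Section 7.1]{Lukacs}. Hence the marginals are equal. Their cumulant generating function $\Lambda$ satisfies $\Lambda''=V(\Lambda')$ near $0$, and by analyticity on the interior of its domain. If the marginal is not a Dirac mass, the natural exponential family it generates thus has variance function $V$. By \cite[Section 4]{Morris}, a natural exponential family with a variance function of degree at most two is, up to an affine map, one of the six families in the statement. \qed

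\end{document}
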